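\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sel}{\mathcal{S}\hspace{-1pt}e\ell}
\DeclareMathOperator{\graph}{Graph}
\DeclareMathOperator{\coz}{coz}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Dense families of selections beyond finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gutev--Valov theorem on selections avoiding $Z_n$-sets is extended
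from $n$-dimensional domains to all paracompact $C$-spaces, with no
convexity assumption on the values. The number $n$ is also allowed to
depend on the point, and for metrizable domains we determine exactly
which such functions are allowed. An example shows that the local
hypothesis cannot be replaced by uniform local contractibility, or
even by requiring the values to be uniformly Lipschitz retracts of a
Banach space.

\medskip\noindent\textbf{Mathematics Subject Classification:}
54C60, 54C65, 54F45, 55M10.

\medskip\noindent\textbf{Key words:} Continuous selection, $C$-space,
$Z_n$-set, aspherical sequence, fine topology.
\end{abstract}

\section{Introduction}

Covering dimension can be described by disjoint families of open sets.
A paracompact space $X$ satisfies $\dim(X)\le n$ precisely when any
$n+1$ open covers of $X$ are refined, one by one, by $n+1$ disjoint
open families which together cover $X$, see \cite{ostrand} and
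\cite[Corollary 5.3]{gv:dense}. The same requirement for infinite
sequences of covers defines the \emph{$C$-spaces} \cite{ag}. They
include all finite-dimensional paracompact spaces and all
countable-dimensional metrizable spaces.\medskip

For finite-dimensional domains, Gutev and Valov proved the following
general position theorem for selections.

\begin{theorem}[{\cite[Theorem 1.2]{gv:dense}}]\label{th:gv}
Suppose that $X$ is paracompact, $\dim(X)\le n$, and $Y$ is completely
metrizable. Let $\varphi:X\to\mathcal F(Y)$ be an l.s.c.\ mapping whose
values are $C^{n-1}$ and form an equi-$LC^{n-1}$ family. If
$\psi:X\to\mathcal P(Y)$ has an $F_\sigma$-graph and each
$\psi(x)\cap\varphi(x)$ is a $\sigma Z_n$-set in $\varphi(x)$, then
$\M(\psi)\cap\sel(\varphi)$ is dense and $G_\delta$ in $\sel(\varphi)$.
\end{theorem}

In this statement $\mathcal P(Y)$ consists of all subsets of $Y$, and
$\mathcal F(Y)$ of the non-empty closed ones. The mapping $\varphi$ is
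\emph{l.s.c.} if the projection of
$\graph(\varphi)=\{(x,y):y\in\varphi(x)\}$ onto $X$ is open. A set $S$
is $C^m$ if all maps $\sphere^k\to S$, $k\le m$, extend over the ball
$\ball^{k+1}$, and \emph{aspherical} if it is $C^m$ for all $m$. (Maps
are always continuous.) A family $\mathcal S$ is \emph{equi-$LC^m$} if
each neighbourhood $U$ of a point of $Y$ contains a neighbourhood $V$
of that point such that all maps $\sphere^k\to V\cap S$, with $k\le m$
and $S\in\mathcal S$, extend to maps $\ball^{k+1}\to U\cap S$. A closed
set $F\subset S$ is a \emph{$Z_n$-set} if the maps missing $F$ are
uniformly dense in $C(\ball^n,S)$, and a \emph{$\sigma Z_n$-set} is a
countable union of such sets.

We write $\sel(\varphi)$ for the set of maps $f:X\to Y$ with
$f(x)\in\varphi(x)$ for all $x$, and $\M(\psi)$ for the set of those
with $f(x)\notin\psi(x)$ for all $x$. These sets carry the \emph{fine
topology}. Its basic neighbourhoods of $f$ are given by the
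inequalities $d(g(x),f(x))<\alpha(x)$, $x\in X$, with
$\alpha:X\to(0,+\infty)$ continuous. For paracompact $X$ the choice of
the compatible metric $d$ is immaterial, see \cite{gv:dense}.

That $\sel(\varphi)\ne\emptyset$ for $X$, $Y$ and $\varphi$ as in
Theorem \ref{th:gv} is \emph{Michael's finite-dimensional selection
theorem} \cite{michael:56}.\medskip

Several selection theorems are known for $C$-spaces. Uspenskij
\cite{uspenskij} treated mappings for which $\{x:K\subset\varphi(x)\}$
is open for every compact $K$, and his theorem was extended to
aspherical sequences of such mappings in \cite{gutev:cones}, see also
\cite{valov}. Gutev and Valov \cite{gv:c} obtained selections avoiding
$Z$-sets for l.s.c.\ mappings with \emph{convex} values in a Banach
space. Approximate selections are studied in \cite{dvm,gutev:near}.
On the other hand, the literal infinite-dimensional analogue of
Michael's theorem is false \cite{pixley}, even for domains which are
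countable unions of finite-dimensional compacta
\cite[Example 5.3]{dvm}.\medskip

Our purpose is to remove the bound on the dimension from Theorem
\ref{th:gv} without introducing convexity. We replace $n$ by an
arbitrary function $\nu:X\to\omega\cup\{\infty\}$. The letter $k$ will
always denote a finite number.

We call $\varphi$ \emph{locally $\nu$-aspherical} if every
neighbourhood in $X\times Y$ of a point $z\in\graph(\varphi)$ contains
open sets $V_0\subset V_1\subset\cdots$, with $z\in V_0$, such that
for all $x\in X$ and $k<\nu(x)$,
\[
\begin{gathered}
\text{each map }\ \sphere^k\to V_k\cap(\{x\}\times\varphi(x))\\
\text{extends to a map }\ \ball^{k+1}\to V_{k+1}\cap(\{x\}\times\varphi(x)).
\end{gathered}
\]
For $\nu\equiv n$ this holds whenever the values of $\varphi$ are
equi-$LC^{n-1}$. Indeed, take a product neighbourhood as
$V_n=V_{n+1}=\cdots$, and shrink its second factor $n$ times to get
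$V_{n-1},\dots,V_0$.

Concerning the domain, let $\dim_X(A)$ be the supremum of $\dim(F)$
over the sets $F\subset A$ which are closed in $X$, where
$\dim(\emptyset)=-1$, and put
\[
d_k=\dim_X(\{x\in X:\nu(x)\le k\}),\qquad k<\omega .
\]
We say that $X$ has \emph{property $C_\nu$} if, whenever $\U_k$,
$k<\omega$, are open families in $X$ such that $\U_k$ covers
$\{x:\nu(x)\ge k\}$, there are disjoint open families $\V_k$ refining
$\U_k$ whose union covers $X$. For paracompact $X$ this means
$\dim(X)\le n$ if $\nu\equiv n$, and property $C$ if
$\nu\equiv\infty$. Here is our main result.

\begin{theorem}\label{th:main}
Let $X$ be paracompact, and let $\nu:X\to\omega\cup\{\infty\}$ be such
that one of the following conditions holds:
\begin{enumerate}
\item[\emph{(a)}] $X$ is a $C$-space, $d_k\le k$ for all $k$, and
  $k-d_k\to\infty$;
\item[\emph{(b)}] $\nu$ is finite-valued, and each set
  $\{x:\nu(x)\le k\}$ is closed and has dimension $\le k$;
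\item[\emph{(c)}] $X$ is hereditarily paracompact and has property
  $C_\nu$.
\end{enumerate}
Let $Y$ be completely metrizable, and $\varphi:X\to\mathcal F(Y)$ be
l.s.c.\ and locally $\nu$-aspherical. Let $\psi:X\to\mathcal P(Y)$ have
an $F_\sigma$-graph, with $\psi(x)\cap\varphi(x)$ a $\sigma Z_k$-set in
$\varphi(x)$ whenever $k\le\nu(x)$. Then $\M(\psi)\cap\sel(\varphi)$ is
dense and $G_\delta$ in $\sel(\varphi)$. This set is non-empty if, in
addition, $\varphi(x)$ is $C^{k-1}$ whenever $k\le\nu(x)$.
\end{theorem}

Theorem \ref{th:gv} is the case $\nu\equiv n$ of (a). The case
$\nu\equiv\infty$ applies to all paracompact $C$-spaces, and for empty
$\psi$ it extends Michael's theorem to these spaces. For instance, it
gives the following.

\begin{corollary}\label{cr:c}
Let $X$ be a paracompact $C$-space, $Y$ be completely metrizable, and
$\varphi:X\to\mathcal F(Y)$ be l.s.c.\ with aspherical values. Suppose
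that $Y$ has a base of open sets $V$ such that each $V\cap\varphi(x)$
is empty or aspherical. If $\psi$ has an $F_\sigma$-graph and each
$\psi(x)\cap\varphi(x)$ is a $\sigma Z_k$-set in $\varphi(x)$ for all
$k$, then $\M(\psi)\cap\sel(\varphi)$ is a non-empty dense
$G_\delta$-subset of $\sel(\varphi)$.
\end{corollary}

A non-constant $\nu$ improves Theorem \ref{th:gv} in finite dimensions
as well. In the next statement, Theorem \ref{th:gv} corresponds to
$B_n=\emptyset$. Exceptional sets measured by $\dim_X$ were used in
selection theory by Michael and Pixley \cite{michael:80,mp}, for
mappings which are convex-valued outside such a set.

\begin{corollary}\label{cr:fin}
Let $X$ be paracompact with $\dim(X)\le n$, $Y$ be completely
metrizable, $\varphi:X\to\mathcal F(Y)$ be l.s.c.\ with
equi-$LC^{n-1}$ values, and $\psi$ have an $F_\sigma$-graph. Let $B_k$
be the set of all $x$ for which $\varphi(x)$ is not $C^{k-1}$, or
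$\psi(x)\cap\varphi(x)$ is not a $\sigma Z_k$-set in $\varphi(x)$. If
$\dim_X(B_k)<k$ for all $k\le n$, then $\M(\psi)\cap\sel(\varphi)$ is a
non-empty dense $G_\delta$-subset of $\sel(\varphi)$.
\end{corollary}

The paper is arranged as follows. The tools are developed in Sections
2 and 3, and Theorem \ref{th:main} and its corollaries are deduced in
Section 4. The last two sections concern sharpness. In Section 5 we
show that the conclusion of Theorem \ref{th:main} implies property
$C_\nu$, so that for hereditarily paracompact spaces the two are
equivalent. We also show there that the growth condition in (a) is
optimal. In Section 6 we show that, for $\nu\equiv\infty$, local
asphericity cannot be replaced by the assumption that the values are
uniformly Lipschitz retracts.

\section{Selections into complexes}

In this section we prove a version of Uspenskij's theorem for a
variable $\nu$. The construction by successive cones is taken from
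\cite{uspenskij}, see also \cite{gutev:cones,valov}. The additional
work lies in the choice of the covers.\medskip

By a \emph{complex} $\Sigma$ we mean a $\Delta$-complex, that is, a
sequence of sets of $k$-simplices with face operators satisfying the
usual identities. Its realization $|\Sigma|$ has the weak topology. A
\emph{$k$-boundary} in $\Sigma$ assigns a $j$-simplex of $\Sigma$ to
each proper $j$-dimensional face of the standard simplex $\Delta^k$,
consistently with the face operators. A \emph{filling} is a
$k$-simplex with these faces. In particular, the fillings of the empty
$0$-boundary are the vertices.

A \emph{$\nu$-system} on $X$ is a complex $\Sigma$ together with open
sets $N(\sigma)\subset X$, $\sigma\in\Sigma$, such that
\begin{enumerate}
\item[(i)] $N(\sigma)\subset N(\tau)$ whenever $\tau$ is a face of
  $\sigma$, so that $\Sigma(x)=\{\sigma:x\in N(\sigma)\}$ is a
  subcomplex;
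\item[(ii)] if $k\le\nu(x)$, then every $k$-boundary in $\Sigma(x)$
  has a filling in $\Sigma(x)$.
\end{enumerate}

\begin{theorem}\label{th:system}
Let $X$ and $\nu$ be as in Theorem \ref{th:main}. Then for every
$\nu$-system $\Sigma$ there is a map $s:X\to|\Sigma|$ with
$s(x)\in|\Sigma(x)|$ for all $x\in X$.
\end{theorem}

We need a way of enlarging disjoint refinements. All families below
are indexed, and members of different families are regarded as
distinct. Let $I$ be a finite set, $\U_j$, $j\in I$, be locally finite
open families in $X$, and $\U$ be their union. A \emph{marking} of
these families is a collection $g$ of maps $g_U:X\to[0,+\infty)$,
$U\in\U$, such that $g_U$ vanishes outside $U$, and $g_Ug_{U'}=0$ for
distinct members $U,U'$ of the same $\U_j$. Let $\coz(g)$ be the set
where some $g_U$ is positive.

\begin{lemma}\label{lm:marking}
Let $X$ be paracompact, $g$ be a marking, and $A\subset\coz(g)$ be a
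closed subset of $X$ such that each $\U_j$, $j\in I$, covers
$X\setminus A$. If $F\subset X$ is closed and $\dim(F)<|I|$, then
there is a marking $g'$ with $g'=g$ on $A$ and $F\subset\coz(g')$.
\end{lemma}

\begin{proof}
We may assume that $F\ne\emptyset$. Put $m=|I|-1$. Let $P$ consist of
the non-zero vectors $y\ge0$ in $\ell_1(\U)$ which have at most one
non-zero coordinate in each $\U_j$. Since $P\cup\{0\}$ is closed, $P$
is completely metrizable. Define
\[
\theta(x)=\{y\in P: y_U=0\text{ whenever }x\notin U\},\qquad x\in F.
\]
These sets are non-empty and closed in $P$. The mapping $\theta$ is
l.s.c.\ because each $\{x:y\in\theta(x)\}$ is open. If the distance
from $z\in\theta(x)$ to $y\in P$ is less than every positive
coordinate of $y$, then the segment $[y,z]$ lies in $\theta(x)$. Hence
the values of $\theta$ are equi-$LC^{m-1}$. For $x\notin A$, the set
$\theta(x)$ is homeomorphic to the product of $(0,+\infty)$ with a
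join of $m+1$ non-empty finite sets, so it is $C^{m-1}$.

For $x\in A\cap F$, replace $\theta(x)$ by the singleton
$\{(g_U(x))_{U}\}$. The mapping remains l.s.c., and Michael's theorem
provides a selection $h:F\to P$. The functions $h_U$ on $F$, $g_U$ on
$A$ and $0$ on $X\setminus U$ agree on the overlaps, so they have a
common continuous extension $f_U:X\to[0,+\infty)$. It remains to set
\[
g'_U=\max\Big\{0,\ f_U-\sum_{U'\in\U_j\setminus\{U\}}f_{U'}\Big\},
\qquad U\in\U_j .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:system}]
We shall construct open families $\U_k$, $k<\omega$, with $\U_k$
locally finite at each point of $\{x:\nu(x)\ge k\}$. A \emph{chain} is
a sequence $(U_0,\dots,U_j)$, where $U_i\in\U_{k_i}$ and
$k_0<\dots<k_j$, whose members have closures with a common point. To
each chain we shall assign a $j$-simplex $u(U_0,\dots,U_j)\in\Sigma$,
consistently with faces, so that
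\begin{equation}\label{eq:chain}
\overline{U_0}\cap\dots\cap\overline{U_j}\subset N(u(U_0,\dots,U_j)).
\end{equation}

Suppose this has been done for $\U_0,\dots,\U_{k-1}$, and let
$\nu(x)\ge k$. The chains all of whose members contain $x$ in their
closures form a finite complex $K_x$ of dimension $\le k-1$, which $u$
sends into $\Sigma(x)$. Form the cone over $K_x$ by adding a new last
vertex $v$. Its dimension is at most $k\le\nu(x)$. So, by (ii), we can
extend $u|K_x$, one simplex at a time, to an assignment $u_x$ of
simplices of $\Sigma(x)$ to the simplices of the cone. Choose an open
neighbourhood $O_k(x)$ of $x$ which lies in $N(\sigma)$ for each of
the finitely many values $\sigma$ of $u_x$, and which misses
$\overline U$ whenever $U\in\U_0\cup\dots\cup\U_{k-1}$ and
$x\notin\overline U$.

Call an open family $\U_k$ \emph{suitable} if it is locally finite at
each point of $\{x:\nu(x)\ge k\}$, and each $U\in\U_k$ satisfies
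$\overline U\subset O_k(x_U)$ for some $x_U$. Any suitable family
continues the induction. Indeed, if $(U_0,\dots,U_{j-1},U)$ is a
chain, then $(U_0,\dots,U_{j-1})$ is empty or belongs to $K_{x_U}$,
and we put
\[
u(U_0,\dots,U_{j-1},U)=u_{x_U}(U_0,\dots,U_{j-1},v).
\]

\noindent\textbf{Claim.} \emph{The suitable families $\U_k$ can be
chosen so that there are disjoint open families $\V_k$ refining $\U_k$
whose union covers $X$.}\smallskip

In case (c), the union of the sets $O_k(x)$ is paracompact. So it has
a suitable cover $\U_k$, and property $C_\nu$ applies.

In case (a), choose an infinite set $M\subset\omega$ so sparse that
$|M\cap\{0,\dots,k\}|\le k-d_k$ for all $k$. In case (b), let
$M=\emptyset$. Put $I_k=\{0,\dots,k-1\}\setminus M$. Then
$d_{k-1}<|I_k|$ for $k\ge1$. Along with $\U_k$ we construct a marking
$g^k$ of the families $\U_j$, $j\in I_k$, and a closed set
$A_k\subset\coz(g^k)$, so that $\U_k$ is locally finite in $X$ and
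covers $X\setminus\Int A_k$.

Start with $A_0=\emptyset$, the empty marking, and any suitable cover
$\U_0$ of $X$. For $k\ge1$, let $F_k$ be the complement of the union
of the sets $O_k(x)$ in case (a), and let $F_k=\{x:\nu(x)<k\}$ in case
(b). In both cases $F_k$ is closed and contained in $\{x:\nu(x)<k\}$,
so $\dim(F_k)<|I_k|$. Complete $g^{k-1}$ by zero functions to a
marking of $\U_j$, $j\in I_k$. Lemma \ref{lm:marking} gives a marking
$g^k$ which agrees with it on $A_{k-1}$ and satisfies
$F_k\subset\coz(g^k)$. Take a closed set $A_k$ with
\[
A_{k-1}\cup F_k\subset\Int A_k\subset A_k\subset\coz(g^k).
\]
The closed set $X\setminus\Int A_k$ is covered by the sets $O_k(x)$.
Hence it is covered by a suitable family $\U_k$ which is locally
finite in $X$.

The set $A=\bigcup_kA_k$ is open. For $j\notin M$ and $U\in\U_j$, the
functions $g^k_U|A_k$, $k>j$, combine into a continuous function $g_U$
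on $A$. The families
\[
\V_j=\big\{\{x\in A:g_U(x)>0\}:U\in\U_j\big\},\qquad j\notin M,
\]
are disjoint and open, refine $\U_j$, and together cover $A$. In case
(b) we have $A=X$. In case (a), apply property $C$ to the covers
$\U_m\cup\{A\}$, $m\in M$, and discard the resulting sets which lie in
$A$. This gives families $\V_m$, $m\in M$, which together cover
$X\setminus A$, and proves the Claim.\smallskip

By taking unions, we may assume that $\V_k=\{V_U:U\in\U_k\}$ with
$V_U\subset U$. Let $\{\xi_U\}$ be a locally finite partition of unity
such that $\xi_U$ vanishes outside $V_U$. For each $x$, the sets $U$
with $\xi_U(x)>0$ belong to different families, so they form a chain
$(U_0,\dots,U_j)$. Let $s(x)$ be the point of $u(U_0,\dots,U_j)$ with
barycentric coordinates $\xi_{U_i}(x)$. Locally, $s$ factors
continuously through a finite complex of chains, so it is continuous.
By \eqref{eq:chain}, $s(x)\in|\Sigma(x)|$.
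\end{proof}

\section{A construction of towers}

In finite dimensions one passes from approximate selections to exact
ones by estimates which deteriorate with the dimension, see
\cite{gutev:skeletons,michael:56}. We shall work instead with
aspherical sequences of open subsets of the graph, and shrink them.

Throughout this section $X$ and $\nu$ are as in Theorem
\ref{th:main}, and $p:G\to X$ is an open continuous surjection. For
$A\subset G$, write $A[x]=A\cap p^{-1}(x)$. A \emph{tower} is an
increasing sequence $V=(V_k)_{k<\omega}$ of open subsets of $G$ such
that, for all $x\in X$ and $k<\nu(x)$, each map $\sphere^k\to V_k[x]$
extends to a map $\ball^{k+1}\to V_{k+1}[x]$. We put
$V_\infty=\bigcup_kV_k$, and call $V$ \emph{full} if $p(V_0)=X$. Our
standing assumption is that
\begin{equation}\label{eq:small}
\begin{gathered}
\text{for each $z\in G$ and each neighbourhood $O$ of $z$,}\\
\text{there is a tower $V$ with $z\in V_0$ and $V_\infty\subset O$.}
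\end{gathered}
\end{equation}

Order the set $\T$ of all towers by letting $V\le W$ if
$V_k\subset W_k$ for all $k$. As in McCord's work \cite{mccord}, we
turn this ordered set into a (non-Hausdorff) space, taking the upward
closed sets as the open ones. Thus, a function $c$ into $\T$ is
continuous if and only if each point $t$ has a neighbourhood on which
$c\ge c(t)$.

\begin{lemma}\label{lm:glue}
For every map $c:X\to\T$ there is a tower $T$ with $T_k[x]=c(x)_k[x]$
for all $x$ and $k$.
\end{lemma}

\begin{proof}
The formula defines the sets $T_k$, and only their openness has to be
checked. If $z\in T_k[x]$ and $c\ge c(x)$ on an open neighbourhood $N$
of $x$, then $z\in c(x)_k\cap p^{-1}(N)\subset T_k$.
\end{proof}

\begin{proposition}\label{pr:around}
If $f:X\to G$ is a continuous section of $p$ and $O\supset f(X)$ is
open in $G$, then there is a full tower $T$ with $T_\infty\subset O$.
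\end{proposition}

\begin{proof}
Let the $k$-simplices of $\Sigma$ be the maps $\sigma:\Delta^k\to\T$
with finitely many values $W$, each satisfying $W_\infty\subset O$.
Let $N(\sigma)$ be the intersection of the sets $f^{-1}(W_0)$ over
these values. Given a $k$-boundary in $\Sigma(x)$, use
\eqref{eq:small} to find a tower $V$ such that $f(x)\in V_0$, while
$V_\infty$ lies in $O$ and in $W_0$ for every value $W$ on the
boundary. Send the barycentre of $\Delta^k$ to $V$, and every other
point to the value at its radial projection onto $\partial\Delta^k$.
Since $V\le W$ for all these $W$, we get a filling in $\Sigma(x)$.

So $\Sigma$ is a $\nu$-system. Compose the map given by Theorem
\ref{th:system} with the evaluation $|\Sigma|\to\T$. We obtain a map
$c:X\to\T$ with $f(x)\in c(x)_0$ and $c(x)_\infty\subset O$, to which
Lemma \ref{lm:glue} applies.
\end{proof}

The next theorem is the main step of the paper.

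\begin{theorem}\label{th:shrink}
Let $T$ be a full tower, and $\cO$ be a family of open subsets of $G$.
Suppose that, whenever $k\le\nu(x)$, the maps with image in
$\bigcup\cO$ are dense in $C(\Delta^k,G[x])$ in the compact-open
topology. Then there is a full tower $T'$ such that
$T'_\infty\subset T_\infty$ and each $T'_\infty[x]$ lies in a member of
$\cO$.
\end{theorem}

For the proof we build a $\nu$-system whose simplices are labelled
cell decompositions. A \emph{label} is a pair $(V,W)$ of towers with
$V_\infty\subset W_0$. The towers $V$ will be used to fill boundaries,
and the towers $W$ will be glued into $T'$. Applying \eqref{eq:small}
twice, we see that for each neighbourhood $O$ of a point $z\in G$
there is a label with $z\in V_0$ and $W_\infty\subset O$.

Let $P$ be $\Delta^k$ or $\partial\Delta^k$. A \emph{cell
decomposition} of $P$ is a finite partition of $P$ which can be listed
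so that the following holds. For each member $e$ there is a map
$\chi_e:\ball^m\to P$, $m=\dim e$, which takes the open ball
homeomorphically onto $e$, and takes the boundary sphere onto a set
$\partial e$ covered by the cells preceding $e$. (A $0$-cell is a
point, with $\partial e=\emptyset$.) Thus
$\overline e=e\cup\partial e$. We write $e'<e$ if $e'$ meets
$\partial e$. This does not require $\dim e'<\dim e$.

A \emph{frame} on $P$ is a cell decomposition with a label
$(V(e),W(e))$ attached to each cell $e$, such that:
\begin{enumerate}
\item[(F1)] Every face of $\Delta^k$ contained in $P$ is a union of
  cells. If $e$ lies in a $j$-dimensional face, then $\dim e\le j$ and
  $W(e)_\infty\subset T_j$.
\item[(F2)] Each $W(e)_\infty$ lies in a member of $\cO$.
\item[(F3)] If $e'<e$, then either $e'$ and $e$ have the same label
  and $\dim e'<\dim e$, or $W(e')_\infty\subset V(e)_{\dim e-1}$.
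\end{enumerate}
Either alternative in (F3) gives
\begin{equation}\label{eq:mono}
V(e')_{\dim e'}\subset V(e)_{\dim e-1}\quad\text{and}\quad
W(e')\le W(e),\qquad\text{for } e'<e.
\end{equation}
For a frame $\sigma$, let $N(\sigma)=\bigcap_e p(V(e)_0)$, where $e$
runs over its cells. This set is open because $p$ is open.

\begin{lemma}\label{lm:realize}
Let $\sigma$ be a frame on $\partial\Delta^k$, $x\in N(\sigma)$ and
$k\le\nu(x)$. Then there is a map
$h:\Delta^k\to T_k[x]\cap\bigcup\cO$ such that
$h(\overline e)\subset V(e)_{\dim e}$ for every cell $e$ of $\sigma$.
\end{lemma}

\begin{proof}
We first define $h:\partial\Delta^k\to G[x]$ on the cells, in the order
in which they are listed. A $0$-cell $e$ is sent to any point of the
non-empty set $V(e)_0[x]$. If $m=\dim e\ge1$, then
$h(\partial e)\subset V(e)_{m-1}[x]$ by \eqref{eq:mono}. Since
$m-1<\nu(x)$, the map $h\circ\chi_e|\sphere^{m-1}$ extends to a map
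$\ball^m\to V(e)_m[x]$. This defines $h$ on $e$. It is continuous on
$\overline e$ because $\chi_e:\ball^m\to\overline e$ is a quotient
map. As there are finitely many cells, $h$ is continuous at every
stage.

If $k\ge1$, then $h(\partial\Delta^k)\subset T_{k-1}[x]$ by (F1), so
$h$ extends to a map $\Delta^k\to T_k[x]$. If $k=0$, take any point of
$T_0[x]$. The conditions $h(\Delta^k)\subset T_k$ and
$h(\overline e)\subset V(e)_{\dim e}$ therefore define a non-empty open
subset of $C(\Delta^k,G[x])$. By hypothesis, it contains a map into
$\bigcup\cO$.
\end{proof}

The next lemma returns from maps to labels. It uses successively
smaller neighbourhoods, in the manner of Haver \cite{haver}.

\begin{lemma}\label{lm:label}
Let $h:\Delta^k\to G$ be a map, and for each $t\in\Delta^k$ let $D_t$
and $O_t$ be neighbourhoods of $t$ and $h(t)$, respectively. Then
$\Delta^k$ has a triangulation whose open simplices $\tau$ can be
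labelled so that:
\begin{enumerate}
\item[\emph{(a)}] $h(\tau)\subset V(\tau)_0$;
\item[\emph{(b)}] $\tau\subset D_t$ and $W(\tau)_\infty\subset O_t$
  for some $t$ depending on $\tau$;
\item[\emph{(c)}] $W(\tau')_\infty\subset V(\tau)_0$ whenever $\tau'$
  is a proper face of $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=k,k-1,\dots,0$ we construct a finite family $\K_j$ of closed
sets whose interiors cover $\Delta^k$. Each $K\in\K_j$ will have a
label $(V^K,W^K)$ with $h(K)\subset V^K_0$.

Let $\mathcal L$ be the union of the families already constructed.
For $t\in\Delta^k$, choose a label $(V,W)$ with $h(t)\in V_0$ and
\[
W_\infty\subset O_t\cap\bigcap\{V^L_0:t\in L\in\mathcal L\}.
\]
Attach it to a closed neighbourhood $K_t\subset D_t\cap h^{-1}(V_0)$
of $t$ which misses every $L\in\mathcal L$ not containing $t$. Let
$\K_j$ consist of finitely many sets $K_t$ whose interiors cover
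$\Delta^k$. Then $W^K_\infty\subset V^L_0$ whenever $K\in\K_j$ meets
$L\in\K_i$ and $j<i$.

Now take a triangulation so fine that every closed simplex lies in a
member of each $\K_j$. Give an open $j$-simplex the label of a member
of $\K_j$ which contains its closure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:shrink}]
Let the $k$-simplices of $\Sigma$ be the frames on $\Delta^k$, with
restriction as the face operator. We show that $\Sigma$, with the sets
$N(\sigma)$, is a $\nu$-system. Condition (i) is clear.

Take a $k$-boundary in $\Sigma(x)$, where $k\le\nu(x)$. Its cells form
a frame $\sigma$ on $\partial\Delta^k$ with $x\in N(\sigma)$. To list
them, go through the open faces in order of increasing dimension,
keeping the given order within each open face. Let $h$ be as in Lemma
\ref{lm:realize}. For $t\in\Delta^k$, choose $Q_t\in\cO$ containing
$h(t)$, and put
\[
D_t=\Delta^k\setminus\bigcup\{\overline e:t\notin\overline e\},\qquad
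O_t=T_k\cap Q_t\cap\bigcap\{V(e)_{\dim e}:t\in\overline e\},
\]
where $e$ runs over the cells of $\sigma$. Take the labelled
triangulation given by Lemma \ref{lm:label}. By part (b) of that
lemma,
\begin{equation}\label{eq:inner}
W(\tau)_\infty\subset V(e)_{\dim e}\quad\text{whenever }
\tau\cap\overline e\ne\emptyset .
\end{equation}

If $k=0$, this labelled point is a filling. If $k\ge1$, we insert a
collar between $\sigma$ and the triangulation. Let $\eta$ be the
homothety with ratio $1/2$ centred at the barycentre of $\Delta^k$.
Decompose $\Delta^k$ into the following cells, listed in this order:
\begin{itemize}
\item the cells $e$ of $\sigma$, with their labels;
\item the simplices $\eta(\tau)$, by increasing dimension, with the
  labels of $\tau$;
\item the cells $\widehat e=\{(1-r)t+r\eta(t):t\in e,\ 0<r<1\}$, in
  the order of the cells $e$ and with their labels.
\end{itemize}
Here $\dim\widehat e=\dim e+1$, and the map for $\widehat e$ is
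obtained from $\chi_e$ on $\ball^{\dim e}\times[0,1]$.

Conditions (F1) and (F2) follow from those for $\sigma$ and from the
choice of $O_t$. Condition (F3) holds on the boundaries of the cells
$e$ by assumption, and on the boundaries of the cells $\eta(\tau)$ by
Lemma \ref{lm:label}(c). A cell which meets $\partial\widehat e$ is of
one of three kinds.
\begin{itemize}
\item It is $e$. Then the first alternative of (F3) holds.
\item It is $e'$ or $\widehat{e'}$, with $e'<e$. Then the alternative
  valid for $e'<e$ remains valid, since
  $\dim\widehat{e'}=\dim e'+1$ and
  $V(e)_{\dim e-1}\subset V(e)_{\dim\widehat e-1}$.
\item It is $\eta(\tau)$, with $\tau\cap\overline e\ne\emptyset$. Then
  the second alternative holds by \eqref{eq:inner}.
\end{itemize}
So we have a frame on $\Delta^k$ which extends $\sigma$. It belongs to
$\Sigma(x)$ by Lemma \ref{lm:label}(a), because $h$ takes values in
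$G[x]$. This proves (ii).\smallskip

Every frame on $\Delta^k$ defines a function $\Delta^k\to\T$, equal to
$W(e)$ on the cell $e$. A point of a cell $e'$ has a neighbourhood
which meets only $e'$ and cells $e$ with $e'<e$. So this function is
continuous by \eqref{eq:mono}. These functions agree on faces, and
define a map $w:|\Sigma|\to\T$. Let $s$ be given by Theorem
\ref{th:system}, and let $c=w\circ s$. For each $x$ we have
$c(x)=W(e)$, where $e$ is a cell of a frame in $\Sigma(x)$. Hence
$c(x)_0[x]\supset V(e)_0[x]\ne\emptyset$, and $c(x)_\infty$ lies both
in $T_\infty$ and in a member of $\cO$. Lemma \ref{lm:glue} now gives
the tower $T'$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

Let $X$, $\nu$, $Y$, $\varphi$ and $\psi$ be as in the theorem. Fix a
complete compatible metric $d$ on $Y$, and denote its open balls by
$B_\varepsilon(y)$. Write $\graph(\psi)=\bigcup_{m\ge1}F_m$, with each
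$F_m$ closed in $X\times Y$. Let $G=\graph(\varphi)$, and let
$p:G\to X$ be the projection. It is open because $\varphi$ is l.s.c.,
and it satisfies \eqref{eq:small} because $\varphi$ is locally
$\nu$-aspherical.

\begin{proposition}\label{pr:limit}
For every full tower $T$ there is $g\in\M(\psi)\cap\sel(\varphi)$ such
that $g(x)\in\overline{\{y:(x,y)\in T_\infty\}}$ for all $x\in X$.
\end{proposition}

\begin{proof}
Let $\cO_m$ consist of the sets $G\cap(N\times B)$, where $N\subset X$
and $B\subset Y$ are open, $\diam B<1/m$, and $N\times\overline B$
misses $F_m$. Then $\bigcup\cO_m=G\setminus F_m$. If $k\le\nu(x)$, the
Baire theorem shows that the maps missing $\psi(x)$ are dense in the
complete space $C(\Delta^k,\varphi(x))$. So Theorem \ref{th:shrink}
applies to each $\cO_m$. Starting with $T^0=T$, we get full towers
$T^m$ such that $T^m_\infty\subset T^{m-1}_\infty$ and each
$T^m_\infty[x]$ lies in a member of $\cO_m$.

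Put $\varphi_m(x)=\{y:(x,y)\in T^m_\infty\}$. These non-empty subsets
of $\varphi(x)$ decrease with $m$, and $\diam\varphi_m(x)<1/m$. Hence
their closures have a unique common point $g(x)\in\varphi(x)$. By the
definition of $\cO_m$, we have $(x,g(x))\notin F_m$ for all $m$, that
is, $g(x)\notin\psi(x)$. Finally,
$p\big(T^m_\infty\cap(X\times B_{1/m}(g(x)))\big)$ is an open
neighbourhood of $x$, and $d(g(x'),g(x))<2/m$ at each of its points
$x'$. So $g$ is continuous.
\end{proof}

We can now prove the three assertions of Theorem \ref{th:main}. To get
density, take $f\in\sel(\varphi)$ and a map $\alpha:X\to(0,+\infty)$.
By Proposition \ref{pr:around}, there is a full tower $T$ with
\[
T_\infty\subset\{(x,y)\in G:d(y,f(x))<\alpha(x)/2\}.
\]
Proposition \ref{pr:limit} gives $g\in\M(\psi)\cap\sel(\varphi)$ with
$d(g(x),f(x))<\alpha(x)$ for all $x$.

For the $G_\delta$-property, it suffices to see that the maps $f$ whose
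graphs miss $F_m$ form an open set. Given such an $f$, choose for each
$x$ a neighbourhood $N_x$ and $\varepsilon_x>0$ so that
$f(N_x)\subset B_{\varepsilon_x}(f(x))$ and
$N_x\times B_{2\varepsilon_x}(f(x))$ misses $F_m$. Let
$\alpha=\sum_x\varepsilon_x\xi_x$, where $\{\xi_x\}$ is a locally
finite partition of unity subordinated to $\{N_x\}$. Every point $x'$
lies in some $N_x$ with $\alpha(x')\le\varepsilon_x$. Hence the graph
of any map $\alpha$-close to $f$ misses $F_m$.

Finally, if $\varphi(x)$ is $C^{k-1}$ whenever $k\le\nu(x)$, then the
constant sequence $T_k=G$ is a full tower. So
$\M(\psi)\cap\sel(\varphi)\ne\emptyset$ by Proposition
\ref{pr:limit}. This proves Theorem \ref{th:main}.\bigskip

\noindent\textbf{Remark.} The closedness of the values can be relaxed
as in Michael's refinement \cite{michael:89} of his theorem. It is
enough that all sets $\{x\}\times\varphi(x)$ be non-empty and closed in
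one $G_\delta$-subset $H=\bigcap_mH_m$ of $X\times Y$, where the $H_m$
are open. Each $\varphi(x)$ is then still completely metrizable. If we
add the requirement $N\times\overline B\subset H_m$ to the definition
of $\cO_m$, then $(x,g(x))\in H$, and so $g(x)\in\varphi(x)$.

\begin{proof}[Proof of Corollaries \ref{cr:c} and \ref{cr:fin}]
For Corollary \ref{cr:c}, take $\nu\equiv\infty$. Then $d_k=-1$ for
all $k$, so (a) holds. Constant sequences $V_k=N\times V$, with $V$
from the given base, show that $\varphi$ is locally $\nu$-aspherical.

In Corollary \ref{cr:fin} we have
$\emptyset=B_0\subset B_1\subset\dots\subset B_n$. Put
$\nu(x)=\max\{k\le n:x\notin B_k\}$. For $k<n$ we have
$\{x:\nu(x)\le k\}=B_{k+1}$, so $d_k\le k$. Also $d_k\le n$ for all
$k$, and therefore (a) holds. Since $\nu\le n$, the mapping $\varphi$
is locally $\nu$-aspherical.
\end{proof}

\section{Property $C_\nu$ and selections}

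We now show that Theorem \ref{th:main} characterizes property $C_\nu$.
The argument adapts the selection characterizations of $C$-spaces in
\cite{gv:c,uspenskij}.

\begin{theorem}\label{th:converse}
Let $X$ be paracompact and $\nu:X\to\omega\cup\{\infty\}$. Suppose
that $\M(\psi)\cap\sel(\varphi)$ is dense in $\sel(\varphi)$ for all
$Y$, $\varphi$ and $\psi$ as in Theorem \ref{th:main}. Then $X$ has
property $C_\nu$. In particular, $X$ is a $C$-space and $d_k\le k$ for
all $k$.

Consequently, for a hereditarily paracompact $X$, the conclusion of
Theorem \ref{th:main} holds for all such $Y$, $\varphi$ and $\psi$ if
and only if $X$ has property $C_\nu$.
\end{theorem}

\begin{proof}
Let $\U_k$ be an open family covering $\{x:\nu(x)\ge k\}$. Let $J_k$
be the metric hedgehog with centre $0$ and one spine of length $1$ for
each $U\in\U_k$. Let $J_k(x)$ consist of $0$ and the spines with
$x\in U$. Put
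\[
Y=\prod_kJ_k,\qquad\varphi(x)=\prod_kJ_k(x),\qquad
\psi(x)=\{(0,0,\dots)\}.
\]
Then $Y$ is completely metrizable and $\varphi:X\to\mathcal F(Y)$ is
l.s.c. An open ball of $J_k$ meets $J_k(x)$ in an empty or
contractible set. So the basic open sets of $Y$ formed from balls meet
each $\varphi(x)$ in an empty or contractible set, and $\varphi$ is
locally $\nu$-aspherical.

Next, $\psi(x)$ is a $Z_m$-set in $\varphi(x)$ for every finite
$m\le\nu(x)$. This is an instance of the product theorem of \cite{bt},
and can be seen directly as follows. For each $k\le m$, fix a spine of
$J_k(x)$. Let $h=(h_k):\ball^m\to\varphi(x)$ be a map,
$0<\varepsilon<1$, and $r_k$ be the distance from $h_k$ to $0$. The
map $(r_k-\varepsilon/2)_{k\le m}:\ball^m\to\R^{m+1}$ can be
approximated by maps missing the origin. So there are maps
$a_k:\ball^m\to(0,\varepsilon)$ such that the functions $r_k-a_k$,
$k\le m$, have no common zero. Where $r_k\ge a_k$, move $h_k$ towards
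the centre by $a_k$. Elsewhere, replace it by the point of the fixed
spine at distance $a_k-r_k$ from the centre. The resulting map into
$\varphi(x)$ is continuous and misses $\psi(x)$, and no coordinate has
moved by more than $\varepsilon$.

The constant map $(0,0,\dots)$ is a selection for $\varphi$. By
density, there is $g=(g_k)\in\M(\psi)\cap\sel(\varphi)$. The preimages
under $g_k$ of the spines with the centre removed form a disjoint open
family $\V_k$ refining $\U_k$, and these families cover $X$. This is
property $C_\nu$, which clearly implies property $C$.

Finally, let $F\subset\{x:\nu(x)\le k\}$ be closed, and $\U$ be a
cover of $F$ by open subsets of $X$. Apply $C_\nu$ with
$\U_j=\U\cup\{X\setminus F\}$ for $j\le k$, and
$\U_j=\{X\setminus F\}$ for $j>k$. Then $F$ is covered by $k+1$
disjoint open families refining $\U$, so $\dim(F)\le k$.
\end{proof}

One might expect the two necessary conditions, property $C$ and
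$d_k\le k$, to be sufficient. The case $a_k=k$ of the next proposition
shows that they are not. In fact, no weaker bound on the sequence
$(d_k)$ can replace the one in Theorem \ref{th:main}(a).

\begin{proposition}\label{pr:growth}
Let $-1\le a_0\le a_1\le\cdots$ be integers such that $k-a_k$ does not
tend to $\infty$, and let $Q=[0,1]^\omega$. Then there are a
countable-dimensional metrizable compactum $X$, a function
$\nu:X\to\omega\cup\{\infty\}$ and a closed-graph mapping
$\psi:X\to\mathcal F(Q)$ such that:
\begin{enumerate}
\item[\emph{(a)}] each $\{x:\nu(x)\le k\}$ is closed and has dimension
  $\le a_k$;
\item[\emph{(b)}] $\psi(x)$ is a $Z_k$-set in $Q$ whenever
  $k\le\nu(x)$;
\item[\emph{(c)}] $\M(\psi)=\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $s\ge0$ with $k-a_k\le s$ for infinitely many $k$. Let
$H_1,H_2,\dots$ be all the subsets of $Q$ obtained by giving rational
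values to $s+1$ of the coordinates. Choose $k_1<k_2<\cdots$ so that
$k_j-s\le a_{k_j}$, and the coordinates fixed in $H_j$ have indices
$\le k_j$. Put $\mu(y)=k_j$ if $j$ is the least index with $y\in H_j$,
and $\mu(y)=\infty$ if there is no such index. Each set
$\{y:\mu(y)\le k\}$ is closed.

Write $y\sim z$ if $y_i=z_i$ for all finite $i\le\mu(y)$. This implies
$\mu(z)=\mu(y)$, so $\sim$ is an equivalence relation. It is closed in
$Q\times Q$, because $y^m\to y$ and $i\le\mu(y)$ imply $i\le\mu(y^m)$
for large $m$. Hence $X=Q/{\sim}$ is a metrizable compactum. Let
$q:Q\to X$ be the quotient map, and define $\nu(q(y))=\mu(y)$ and
$\psi(x)=q^{-1}(x)$. The graph of $\psi$ is closed.

The set $\mu^{-1}(k_j)$ is saturated both for $q$ and for the
projection $\pi:Q\to[0,1]^{k_j+1}$, and these two closed maps have the
same fibres on it. Thus $\nu^{-1}(k_j)$ embeds in $\pi(H_j)$, which is
a cube of dimension $k_j-s\le a_{k_j}$. Each $\nu^{-1}(k_j)$ is an
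$F_\sigma$-set, so (a) follows from the countable sum theorem.

Similarly, $\nu^{-1}(\infty)$ is homeomorphic to the set of points of
$Q$ with at most $s$ rational coordinates. The points with exactly $m$
rational coordinates form a countable union of relatively closed
zero-dimensional sets. So $\nu^{-1}(\infty)$ is a union of $s+1$
zero-dimensional sets, and $X$ is countable-dimensional.

If $k\le\nu(x)$, then the first $k+1$ coordinates are constant on
$\psi(x)$. Since a point is a $Z_k$-set in $[0,1]^{k+1}$, this gives
(b). Finally, for any map $g:X\to Q$, the map $g\circ q:Q\to Q$ has a
fixed point $y$. Then $g(q(y))\in\psi(q(y))$, which proves (c).
\end{proof}

\section{Lipschitz retracts and selections}

For $\nu\equiv\infty$, local asphericity asks for one infinite
sequence $V_0\subset V_1\subset\cdots$ in a given neighbourhood. Being
equi-$LC^n$ for every $n$ provides only arbitrarily long finite
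sequences. The examples in \cite{dvm,pixley} show that the latter
property does not ensure the existence of selections. We show that a
much stronger metric condition is also insufficient.

\begin{theorem}\label{th:example}
There are a metrizable compactum $X$ which is a countable union of
finite-dimensional compacta, a separable Banach space $E$, and a
Hausdorff continuous mapping $\varphi:X\to\mathcal F(E)$ such that:
\begin{enumerate}
\item[\emph{(a)}] each $\varphi(x)$ is a compact polyhedron and a
  $17$-Lipschitz retract of $E$;
\item[\emph{(b)}] $\sel(\varphi)\ne\emptyset$, and there is a point
  $x_*\in X$ such that $\varphi(x_*)$ is a segment and all continuous
  selections send $x_*$ to the same end-point of it.
\end{enumerate}
\end{theorem}

\begin{proof}
For $n\ge1$, give $D_n=[-1,1]^n\times[0,n]$ the maximum metric, and
write its points as $(v,t)$, with $v=(v_0,\dots,v_{n-1})$. Let
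\[
S_n=\{(v,t)\in D_n:\ t=n,\text{ or }|v_i|=1\text{ for some }i\le t\}.
\]
This polyhedron is the zero set of the $1$-Lipschitz function
$a:D_n\to[0,1]$,
\[
a(v,t)=\min\Big\{n-t,\ \min_{i<n}\max\{1-|v_i|,\ i-t\}\Big\}.
\]
Let $\kappa:\R\to[-1,1]$ be the nearest point retraction, and let
$\beta(s)=\min\{1,\max\{0,s-1\}\}$. Writing $a=a(v,t)$, define
$r(v,t)=(v',t')$ by
\[
v'_i=\kappa\big((1+2a)v_i+6a\beta(i-t)\big),\qquad
t'=\min\{n,\ t+6a\}.
\]
The two terms inside $\kappa$ are $5$-Lipschitz and $12$-Lipschitz,
respectively. So $r:D_n\to D_n$ is $17$-Lipschitz, and it is the
identity on $S_n$.

Let us check that $r(v,t)\in S_n$. We may assume that $t+6a<n$. Then
$a\ne n-t$, so there is $i$ with $|v_i|\ge1-a$ and $i\le t+a$. If
$a\le1/2$, then $\beta(i-t)=0$ and $(1+2a)(1-a)\ge1$. Hence $|v'_i|=1$,
and $i\le t'$. If $a>1/2$, take an integer $j\in[t+2,t+3]$. Then
$j<t'<n$ and $\beta(j-t)=1$, and $v'_j=1$ because $6a-(1+2a)\ge1$.
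Thus $r$ retracts $D_n$ onto $S_n$.\smallskip

Let $X$ be the one-point compactification of the disjoint union of the
projective spaces $\R P^n$, $n\ge1$, with $x_*$ the point at infinity.
Let $E=c_0(\ell_2)\times\R$, with the maximum norm. For
$u\in\sphere^n\subset\R^{n+1}\subset\ell_2$, define
\[
\lambda_u(v,t)=\tfrac1n\big((v_0u,\dots,v_{n-1}u,0,0,\dots),\ t\big),
\qquad(v,t)\in D_n .
\]
Put $\varphi(\pm u)=\lambda_u(S_n)$ for $\pm u\in\R P^n$, and
$\varphi(x_*)=\{0\}\times[0,1]$. The first formula does not depend on
the sign, because $S_n$ is invariant under $v\mapsto-v$. The mapping
$\varphi$ is Hausdorff continuous on each $\R P^n$, and its values
there are within Hausdorff distance $1/n$ of $\varphi(x_*)$. So it is
Hausdorff continuous on $X$.

Each $\lambda_u$ is a similarity. Taking inner products with $u$ and
truncating gives a $1$-Lipschitz retraction of $E$ onto
$\lambda_u(D_n)$. Together with $r$, this proves (a); the case of the
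segment $\varphi(x_*)$ is clear.

The constant map $(0,1)$ is a selection for $\varphi$. Suppose that
$f\in\sel(\varphi)$ and $f(x_*)\ne(0,1)$. Then the last coordinate of
$f$ is less than $1$ on $\R P^n$ for some $n$. Write
$f(\pm u)=\lambda_u(v(u),t(u))$ for $u\in\sphere^n$. The function
$v:\sphere^n\to\R^n$ is continuous and odd, and it has no zeros because
$t(u)<n$. This contradicts the Borsuk--Ulam theorem, and proves (b).
\end{proof}

By (a), the values of $\varphi$ are contractible, and each
$\varepsilon$-ball of $\varphi(x)$ is contractible in the concentric
$17\varepsilon$-ball. Let $\psi(x_*)=\{(0,1)\}$, and
$\psi(x)=\emptyset$ for $x\ne x_*$. An end-point is a $Z_k$-set in a
segment for every $k$, but $\M(\psi)\cap\sel(\varphi)=\emptyset$. So
the density assertion of Theorem \ref{th:main} fails for this mapping,
although $X$ is a $C$-space. Replacing $\varphi(x_*)$ by $\{(0,0)\}$,
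we get an l.s.c.\ mapping which satisfies (a) and has no continuous
selection.\bigskip

\noindent\textbf{Remark.} Two questions are not settled here. We do
not know whether property $C_\nu$ suffices in Theorem \ref{th:main} for
all paracompact spaces when $\nu$ is not constant. Also, Theorem
\ref{th:example} excludes the natural substitutes for local
asphericity, but we do not claim that this condition is necessary for
an individual mapping $\varphi$.

\end{document}
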